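\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\W{{\mathcal W}}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title[Relative pressure functions and periodic points]
{Relative pressure functions, periodic points and asymptotic additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:X\to Y$ be a factor map between one-sided subshifts, $f\in C(X)$ and $h\in C(Y)$. When $X$ is an irreducible shift of finite type, Yayama proved that three properties are equivalent: $f-h\circ\pi$ is a compensation function; its relative pressure vanishes at periodic points; the subadditive sequence associated to the relative pressure of $f$ is uniformly within $o(n)$ of $S_nh$. We prove this, with an explicit error term, for every $X$ with the weak specification property, and we prove the corresponding result for every quasi-multiplicative sequence with tempered variation. The periodic point criterion fails as soon as the specification gap, or the loss in quasi-multiplicativity, is allowed to be unbounded, however slowly it grows. We also determine exactly the subshifts $Y$ over which the equivalences hold with no assumption on $X$. As an application, we study factors of Gibbs measures and find one which is quasi-Bernoulli but not Gibbs for any continuous function.
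\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Subadditive sequences of continuous functions replace Birkhoff sums in the thermodynamic formalism of nonconformal systems and of factor maps. Their variational principle is due to Cao, Feng and Huang \cite{CFH}. Feng \cite{Fe} obtained a unique Gibbs equilibrium state for sequences with bounded variation which are quasi-multiplicative, that is, which satisfy conditions \ref{C1} and \ref{C2} of Section \ref{seq}. Cuneo \cite{Cu} showed that the asymptotically additive sequences of Feng and Huang \cite{FH} are Birkhoff sums of continuous functions up to a uniform error $o(n)$. One would like to recognize this last situation from growth rates alone.

\smallskip
\paragraph*{\underline{Question 1}} Let $\F=\{\log f_n\}_{n=1}^\infty$ be a subadditive sequence on a subshift and $h$ a continuous function. Suppose that $\log f_n$ and $S_nh$ have the same growth rate on every periodic orbit, or for every invariant measure. When does it follow that $\|\log f_n-S_nh\|_\infty=o(n)$?

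\smallskip
Yayama \cite[Theorem 4.1]{Y1} showed that periodic orbits suffice if $\F$ satisfies a certain closing hypothesis. (We use the numbering of the 2021 arXiv version of \cite{Y1}.) The main theorem of that paper, \cite[Theorem 6.2]{Y1}, verifies the hypothesis for the sequence associated to a relative pressure function of a factor map $\pi:X\to Y$, provided that $X$ is an irreducible shift of finite type. It characterizes the compensation functions of the form $f-h\circ\pi$ and extends a criterion of Shin \cite{Sh}. Whether quasi-multiplicative sequences satisfy the closing hypothesis is left open in \cite[Section 1]{Y1}. For these sequences, \cite[Theorem 5.1]{Y1} assumes bounded variation and equality of the growth rates at \emph{every} point. Later, Holanda and Santana \cite{HS} proved a Liv\v{s}ic theorem for almost additive sequences with bounded variation, and Yayama \cite{Y2} studied the form of $h$ for (weakly) almost additive sequences. In both settings asymptotic additivity is known in advance.

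We show in Theorem \ref{qm} that periodic orbits suffice for every quasi-multiplicative sequence with tempered variation, and that the closing hypothesis of \cite{Y1} always holds for such a sequence (Remark \ref{closinghyp}). Moreover, the growth rate for any invariant measure is a limit of growth rates on periodic orbits. For matrix products, approximation results of this kind are due to Berger and Wang \cite{BW} and Kalinin \cite{Ka}. They can fail for operators on Banach spaces \cite{KS}, hence for general subadditive sequences. Our proof uses no linear structure. It rests on a closing lemma for submultiplicative functions on an arbitrary monoid (Theorem \ref{closing}), which is a weighted version of Bertrand's construction of a synchronizing word \cite{Be}.

In Section \ref{relation} we turn to relative pressure. Theorem \ref{main} extends \cite[Theorem 6.2]{Y1} to all subshifts $X$ with the weak specification property, a class which contains the irreducible sofic shifts and many nonsofic ones. It also replaces $o(n)$ by an explicit bound, computes the asymptotic distance to $S_nh$ for every $h$, and gives a criterion for the existence of $h$ in terms of periodic points. Corollary \ref{approx} carries the periodic point criterion for compensation functions over to all sofic shifts, $\beta$-shifts and $S$-gap shifts.

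Section \ref{apli} shows that the hypotheses cannot be removed. By Theorem \ref{sharp}, no unbounded gap function can be allowed in Theorem \ref{main} and no unbounded loss can be allowed in Theorem \ref{qm}, even if they depend only on the shorter of the two words to be joined. If nothing is assumed about $X$, the part of the theorem which does not involve periodic points holds for all factor maps onto $Y$ if and only if $Y$ satisfies a recurrence condition (Q) (Theorem \ref{base}). This extends a theorem of Lenz \cite{Le} on minimal subshifts. Finally we consider factors of Gibbs measures. Example \ref{notgibbs} gives a negative answer, on the one-sided full shift, to the question in \cite[Section 4.2]{Cu} (see also \cite[Questions A and B]{HS}) whether an almost additive sequence with bounded variation stays at bounded distance from the Birkhoff sums of some continuous function.

\section{Background}
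\subsection{Shift spaces}
Let $A$ be a finite set and $A^*$ the monoid of finite words over $A$, including the empty word. A \emph{subshift} is a nonempty closed set $X\subseteq A^{\N}$ with $\sigma X\subseteq X$, where $\sigma=\sigma_X$ is the shift. We write $B_n(X)$ for the set of words of length $n$ occurring in $X$, $B(X)=\bigcup_{n\ge0}B_n(X)$, and $[u]$ for the set of points of $X$ beginning with $u$. We say that $X$ has the \emph{weak specification property} if there is $p$ such that for all $u,v\in B(X)$ some word $w$ with $|w|\le p$ satisfies $uwv\in B(X)$. A word $\omega$ \emph{has period} $j$ if $\omega_i=\omega_{i+j}$ whenever both symbols are defined.

The set $M(X)$ of invariant Borel probability measures is given a metric inducing the weak$^*$ topology. We denote by $\Per(X)$ the set of periodic points and by $\mu_z$ the invariant measure on the orbit of $z\in\Per(X)$. These measures are called \emph{periodic}. All factor maps $\pi:X\to Y$ are surjective one-block maps, so they also act on words.

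\subsection{Sequences of continuous functions}\label{seq}
Let $\F=\{\log f_n\}_{n=1}^\infty$, where each $f_n:X\to(0,\infty)$ is continuous. Put
\[
V_n(\F)=\sup\{\log f_n(x)-\log f_n(x'): x_i=x_i' \text{ for } 1\le i\le n\}.
\]
The sequence has \emph{bounded variation} if $V_n(\F)$ is bounded and \emph{tempered variation} if $V_n(\F)=o(n)$. For $h\in C(X)$ let $S_nh=\sum_{i=0}^{n-1}h\circ\sigma^i$ and let $V_n(h)$ be the variation of $\{S_nh\}$. Always $V_n(h)=o(n)$, and $h$ is in the \emph{Bowen class} if $V_n(h)$ is bounded. We keep the labels of \cite{Y1} for the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} There is $C\ge0$ such that $f_{n+m}\le e^Cf_n\cdot(f_m\circ\sigma^n)$ for all $n,m\in\N$.
\item\label{C2} There are $p\in\N$ and $D>0$ such that for all $n,m\in\N$, $u\in B_n(X)$ and $v\in B_m(X)$ there is $w$ with $|w|\le p$, $uwv\in B(X)$ and
\[
\sup_{[uwv]}f_{|uwv|}\ge D\,\sup_{[u]}f_n\,\sup_{[v]}f_m .
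\]
\end{enumerate}
Condition (D2) is \ref{C2} with $D$ replaced by numbers $D_{n,m}\in(0,1]$ which are nonincreasing in each index and satisfy $\lim_n\frac1n\log D_{n,m}=\lim_m\frac1m\log D_{n,m}=0$.

The sequence is \emph{subadditive} if \ref{C1} holds with $C=0$, and \emph{almost additive} if $\log f_{n+m}-\log f_n-\log f_m\circ\sigma^n$ is uniformly bounded. It is \emph{asymptotically additive} if $\|\log f_n-S_nh\|_\infty=o(n)$ for some $h\in C(X)$. By \cite[Theorem 1.2]{Cu}, this agrees with the definition in \cite{FH} and holds for almost additive sequences.

If $\F$ satisfies \ref{C1} and $\mu\in M(X)$, we set
\[
\F_*(\mu)=\lim_{n\to\infty}\frac1n\int\log f_n\,d\mu=\inf_n\frac1n\int(\log f_n+C)\,d\mu\in[-\infty,\infty).
\]
The function $\F_*$ is upper semicontinuous, and $\F_*(\mu)$ is the average of $\F_*$ over the ergodic components of $\mu$ \cite[Proposition A.1]{FH}. For $z\in\Per(X)$, Kingman's theorem gives $\F_*(\mu_z)=\lim_n\frac1n\log f_n(z)$.

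The \emph{word function} $F:A^*\to[0,\infty)$ of $\F$ is given by $F(u)=e^C\sup_{[u]}f_n$ for $u\in B_n(X)$, $n\ge1$. It equals $1$ on the empty word and $0$ outside $B(X)$. By \ref{C1}, $F(uv)\le F(u)F(v)$ for all $u,v\in A^*$.

We will use the semi-uniform subadditive ergodic theorem.

\begin{thm}[\cite{Sc,SS}; see {\cite[Theorem A.3]{Mo}}]\label{semi}
If $\F$ is a subadditive sequence on a subshift $X$, then
$\lim_{n}\frac1n\max_X\log f_n=\max_{\mu\in M(X)}\F_*(\mu)$.
\end{thm}

\section{Subadditive sequences and invariant measures}\label{measures}
In this section we study the part of Question 1 which concerns all invariant measures. We begin with the existence of $h$.

\begin{prop}\label{cont}
Let $\F$ satisfy \ref{C1} on a subshift $X$. There is $h\in C(X)$ with $\F_*(\mu)=\int h\,d\mu$ for all $\mu\in M(X)$ if and only if $\F_*$ is finite and continuous.
\end{prop}
\begin{rem}
The proof is a standard completeness argument; compare \cite{IP,Cu}.
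\end{rem}
\begin{proof}
Necessity is clear. Conversely, let $a_j=2^{-j}(\log f_{2^j}+C)$. The integrals $\int a_j\,d\mu$ decrease to $\F_*(\mu)$, uniformly in $\mu$ by Dini's theorem. After passing to a subsequence, the functions $b_j=a_{j+1}-a_j$ satisfy $\max_\mu|\int b_j\,d\mu|<2^{-j}$. Theorem \ref{semi}, applied to $\{\pm S_nb_j\}_n$, gives $n_j$ with $\|S_{n_j}b_j\|_\infty<2^{-j}n_j$. Take $h=a_1+\sum_{j\ge1}S_{n_j}b_j/n_j$.
\end{proof}

For a nonempty word $u$, let $N_u(v)$ be the largest number of pairwise disjoint occurrences of $u$ in $v$. Since $N_u(vv')\le N_u(v)+N_u(v')+1$, the limit
\[
\kappa(u)=\lim_{\ell\to\infty}\frac{|u|}{\ell}\max_{v\in B_\ell(X)}N_u(v)
\]
exists. We consider the following condition on $X$:
\begin{equation}\tag{Q}
\inf\{\kappa(u):u\in B(X),\ |u|\ge1\}>0.
\end{equation}
Weak specification implies (Q), with $\kappa(u)\ge1/(1+p)$.

\begin{thm}\label{Qthm}
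Let $X$ satisfy {\rm(Q)}, let $\F$ satisfy \ref{C1} with tempered variation, and let $h\in C(X)$. If $\F_*(\mu)=\int h\,d\mu$ for all $\mu\in M(X)$, then $\|\log f_n-S_nh\|_\infty=o(n)$. In particular, $\F$ is asymptotically additive if and only if $\F_*$ is finite and continuous.
\end{thm}
\begin{rem}
Lenz \cite{Le} characterized the minimal subshifts with a uniform subadditive ergodic theorem by the positivity of quasiweights. His condition has a minimum over $v$ where (Q) has a maximum, and it forces minimality. The cutting argument below is adapted from his.
\end{rem}
\begin{proof}
For $v\in B_n(X)$, $n\ge1$, let $\psi(v)=C+\sup_{[v]}(\log f_n-S_nh)$, and let $\psi$ vanish on the empty word. Then $\psi(vv')\le\psi(v)+\psi(v')$ whenever $vv'\in B(X)$. The function $\psi_n(x)=\psi(x_1\dots x_n)$ differs from $\log f_n-S_nh$ by at most $C+V_n(\F)+V_n(h)=o(n)$. Hence $\frac1n\int\psi_n\,d\mu\to0$ for every $\mu\in M(X)$, and it suffices to show that $\|\psi_n\|_\infty=o(n)$.

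Let $\varepsilon>0$. By Theorem \ref{semi} there is $K\ge0$ with $\psi(v)\le\varepsilon|v|+K$ for all $v\in B(X)$. Fix $u\in B_n(X)$. Cutting $v$ at $N_u(v)$ disjoint occurrences of $u$, we get
\[
\psi(v)\le N_u(v)\,(\psi(u)+K)+\varepsilon|v|+K .
\]
Theorem \ref{semi}, applied to $\{N_u(x_1\dots x_\ell)+1\}_\ell$, gives $\mu\in M(X)$ such that $\frac1\ell\int N_u(x_1\dots x_\ell)\,d\mu\to\kappa(u)/n$. Put $v=x_1\dots x_\ell$, integrate, divide by $\ell$ and let $\ell\to\infty$. We obtain $0\le\frac{\kappa(u)}n(\psi(u)+K)+\varepsilon$. If $\kappa_0$ is the infimum in (Q), it follows that
\[
-K-\varepsilon n/\kappa_0\le\psi(u)\le K+\varepsilon n .
\]
This proves the first assertion. The second follows from Proposition \ref{cont}.
\end{proof}

\section{A closing lemma for submultiplicative functions}\label{closingsec}
In \ref{C2} the connecting word depends on the whole of $u$ and $v$. Repeated use of \ref{C2} therefore produces sequences $uw_1uw_2u\dots$ which need not be periodic. The next theorem removes this dependence.

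\begin{thm}\label{closing}
Let $S$ be a monoid and let $F:S\to[0,\infty)$ take the value $1$ at the identity and satisfy $F(ab)\le F(a)F(b)$. Suppose that there are a finite set $W\subseteq S$ and $0<D\le1$ such that
\begin{equation}\label{qmult}
\max_{w\in W}F(awb)\ge DF(a)F(b)\quad\text{for all } a,b\in S.
\end{equation}
Then there are $c\in S$, $\delta>0$ and maps $l,r:S\to W$ such that the elements $\hat u=c\,l(u)\,u\,r(u)$ satisfy
\begin{equation}\label{free}
F(\hat u_1\hat u_2\cdots\hat u_j)\ge\delta^jF(u_1)F(u_2)\cdots F(u_j)
\end{equation}
for all $j\in\N$ and $u_1,\dots,u_j\in S$.
\end{thm}
\begin{rem}\label{bert}
If $F$ is the indicator function of $B(X)$, the conclusion follows from the existence of a synchronizing word, proved by Bertrand \cite{Be} (see \cite{Ju} for gaps of variable length). We borrow from that proof the idea of choosing a pair with as few connecting words as possible. For general $F$ this choice has to be made along a scale of thresholds. For linear semigroups, the conclusion is in the spirit of the theorem of Abels, Margulis and Soifer \cite{AMS}.
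\end{rem}
\begin{proof}
Let $N=|W|$, $\Gamma=\max\{1,\max_WF\}$ and $\gamma=D^2/\Gamma^3$. Define numbers in $(0,1]$ by
\[
\rho_N=D,\qquad \rho_i=\gamma^2\rho_{i+1}^3\quad(0\le i<N).
\]
Call $i\in\{0,\dots,N\}$ \emph{attainable} if there are $a,b\in S$ with $F(a)F(b)>0$ such that $F(awb)<\rho_iF(a)F(b)$ for at least $i$ elements $w\in W$. Then $0$ is attainable and, by (\ref{qmult}), $N$ is not. Let $i<N$ be the largest attainable number. Fix $s,t\in S$ with $F(s)F(t)>0$ and $W_0\subset W$ with $|W_0|=i$ such that
\[
F(swt)<\rho_iF(s)F(t)\quad\text{for all }w\in W_0 .
\]
Fix also $w_*\in W\setminus W_0$. Put $\rho=\rho_{i+1}$ and $\eta=\gamma\rho$, so that $\rho_i=\eta^2\rho$. Define
\begin{align*}
\mathcal L&=\{a's: a'\in S,\ F(a's)\ge\eta F(a')F(s)>0\},\\
\mathcal R&=\{tb': b'\in S,\ F(tb')\ge\eta F(t)F(b')>0\}.
\end{align*}
We first show that
\begin{equation}\label{star}
F(aw_*b)\ge\rho F(a)F(b)\quad\text{for all }a\in\mathcal L,\ b\in\mathcal R.
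\end{equation}
Write $a=a's$ and $b=tb'$ as in the definitions. For $w\in W_0$,
\[
F(awb)\le F(a')F(swt)F(b')<\rho_iF(a')F(s)F(t)F(b')\le\rho F(a)F(b).
\]
If (\ref{star}) failed, the $i+1$ elements of $W_0\cup\{w_*\}$ would show that $i+1$ is attainable. This proves (\ref{star}).

Next, for $u\in S$, apply (\ref{qmult}) twice to choose $l=l(u)$ and $r=r(u)$ in $W$ such that $b(u):=t\,l\,u\,r\,s$ satisfies
\[
F(b(u))\ge D^2F(t)F(u)F(s).
\]
Suppose that $F(u)>0$. Since $F(lurs)\le\Gamma^2F(u)F(s)$ and $D^2/\Gamma^2\ge\eta$, we have $b(u)\in\mathcal R$. So for $a\in\mathcal L$, (\ref{star}) gives
\begin{equation}\label{step}
F(aw_*b(u))\ge\rho D^2F(a)F(t)F(u)F(s)>0.
\end{equation}
On the other hand $F(aw_*tlur)\le\Gamma^3F(a)F(t)F(u)$. Hence
$F(aw_*b(u))\ge\eta F(aw_*tlur)F(s)$, which means that $aw_*b(u)$ again belongs to $\mathcal L$.

Finally, let $c=sw_*t$ and $\delta=\rho D^2F(s)F(t)$. In proving (\ref{free}) we may assume that $F(u_1),\dots,F(u_j)>0$. Let $a_0=s\in\mathcal L$ and $a_q=a_{q-1}w_*b(u_q)$ for $1\le q\le j$. By induction, $a_q\in\mathcal L$ and $a_q=\hat u_1\cdots\hat u_qs$. By (\ref{step}),
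\[
F(\hat u_1\cdots\hat u_j)F(s)\ge F(a_j)\ge\delta^jF(s)F(u_1)\cdots F(u_j).\qedhere
\]
\end{proof}

\section{Periodic points and subadditive sequences satisfying \ref{C1} and \ref{C2}}\label{periodic}
The sequence associated to the relative pressure of a merely continuous function need not satisfy \ref{C2}. To treat it together with the quasi-multiplicative sequences, we allow a sublinear error in (\ref{free}).

\begin{defi}\label{closable}
Let $\F$ satisfy \ref{C1} on $X$, with word function $F$, and let $0\le\theta_n=o(n)$. We say that $\F$ is \emph{closable with error} $\theta_n$ if there are $k\in\N$ and, for each nonempty $u\in B(X)$, a word $\hat u=aub$ with $|a|+|b|\le k$, such that
\[
F(\hat u_1\cdots\hat u_j)\ge\prod_{i=1}^je^{-\theta_{|u_i|}}F(u_i)
\]
for all $j\in\N$ and all nonempty $u_1,\dots,u_j\in B(X)$.
\end{defi}

\begin{prop}\label{conseq}
Let $\F$ have tempered variation and be closable with error $\theta_n$. Then the following statements hold.
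\begin{enumerate}[label=(\alph*)]
\item\label{ca} For $h\in C(X)$ let $\Lambda=\sup_{z\in\Per(X)}|\F_*(\mu_z)-\int h\,d\mu_z|\in[0,\infty]$. There is $K$ such that, for all $n$,
\[
\|\log f_n-S_nh\|_\infty\le(n+k)\Lambda+K+\theta_n+V_n(\F)+V_n(h).
\]
Moreover, $\lim_n\frac1n\|\log f_n-S_nh\|_\infty=\Lambda$.
\item\label{cb} For each $\mu\in M(X)$ there are $z_n\in\Per(X)$ such that $\mu_{z_n}\to\mu$ and $\F_*(\mu_{z_n})\to\F_*(\mu)$.
\item\label{cc} $\F$ is asymptotically additive if and only if $\F_*$ is finite and uniformly continuous on the set of periodic measures.
\end{enumerate}
\end{prop}
\begin{proof}
Let $x^1,\dots,x^j\in X$ and let $u_i$ be the prefix of length $n$ of $x^i$. Put $v=\hat u_1\cdots\hat u_j$ and $\ell=|v|$, so that $jn\le\ell\le j(n+k)$. As $F(v^q)>0$ for every $q$, the point $z=v^\infty$ lies in $X$. By tempered variation, $\ell\F_*(\mu_z)=\lim_q\frac1q\log F(v^q)$. With $\Gamma=\max\{1,\max_{a\in A}F(a)\}$, Definition \ref{closable} and submultiplicativity give
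\begin{equation}\label{twosided}
-j\theta_n\le\ell\F_*(\mu_z)-\sum_{i=1}^j\log F(u_i)\le jk\log\Gamma .
\end{equation}
Since $0\le\log F(u_i)-\log f_n(x^i)\le C+V_n(\F)$, we obtain
\begin{equation}\label{estF}
\Big|\ell\F_*(\mu_z)-\sum_{i=1}^j\log f_n(x^i)\Big|\le j\big(C+k\log\Gamma+\theta_n+V_n(\F)\big).
\end{equation}
For $h\in C(X)$ we have $\ell\int h\,d\mu_z=S_\ell h(z)$, and therefore
\begin{equation}\label{esth}
\Big|\ell\int h\,d\mu_z-\sum_{i=1}^jS_nh(x^i)\Big|\le j\big(k\|h\|_\infty+V_n(h)\big).
\end{equation}

Taking $j=1$ in (\ref{estF}) and (\ref{esth}) gives the inequality in \ref{ca}, so the upper limit of $\frac1n\|\log f_n-S_nh\|_\infty$ is at most $\Lambda$. Evaluation at periodic points shows that the lower limit is at least $\Lambda$.

For \ref{cb}, let $h_1,h_2,\dots$ be dense in $C(X)$. Measures of the form $\frac1j\sum_i\delta_{x^i}$ are dense among Borel probability measures. For each $n$, choose one for which the integrals of $\log f_n,S_nh_1,\dots,S_nh_n$ are within $1$ of their integrals with respect to $\mu$, and let $z_n$ be the corresponding point $z$. Divide (\ref{estF}) and (\ref{esth}) by $jn$. Since $\ell/(jn)\to1$, we get $\F_*(\mu_{z_n})\to\F_*(\mu)$ and $\int h_i\,d\mu_{z_n}\to\int h_i\,d\mu$ for each $i$.

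The condition in \ref{cc} is necessary because $M(X)$ is compact. Suppose that it holds. By \ref{cb} the periodic measures are dense, so the restriction of $\F_*$ to them has a finite continuous extension to $M(X)$. By \ref{cb} again, the extension is $\F_*$. Proposition \ref{cont} gives $h$ with $\Lambda=0$, and \ref{ca} applies.
\end{proof}

\begin{thm}\label{qm}
Let $X$ be a subshift and let $\F$ satisfy \ref{C1} and \ref{C2} with tempered variation. Then $\F$ is closable with constant error, so all the conclusions of Proposition \ref{conseq} hold. In particular, the following statements are equivalent for $h\in C(X)$.
\begin{enumerate}[label=(\roman*)]
\item\label{q1} $\frac1n(\log f_n(z)-S_nh(z))\to0$ for every $z\in\Per(X)$.
\item\label{q2} $\F_*(\mu)=\int h\,d\mu$ for every $\mu\in M(X)$.
\item\label{q3} $\frac1n(\log f_n(x)-S_nh(x))\to0$ for every $x\in X$.
\item\label{q4} $\|\log f_n-S_nh\|_\infty=o(n)$.
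\item\label{q5} There is $K$ such that $\|\log f_n-S_nh\|_\infty\le K+V_n(\F)+V_n(h)$ for all $n$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $W$ be the set of words of length at most $p$, including the empty word. By \ref{C2}, the word function $F$ satisfies (\ref{qmult}) on $A^*$ with the constant $\min\{1,De^{-C}\}$; the cases in which $a$ or $b$ is empty or lies outside $B(X)$ are trivial. By Theorem \ref{closing}, $\F$ is closable with $k=|c|+2p$ and constant error $\theta=|\log\delta|$. Proposition \ref{conseq}\ref{ca} shows that \ref{q1} implies \ref{q5}. Clearly \ref{q5} implies \ref{q4}, which implies \ref{q2} and \ref{q3}, and each of these implies \ref{q1}.
\end{proof}

\begin{rem}\label{closinghyp}
In the setting of Theorem \ref{qm}, let $u\in B_n(X)$, $\hat u=aub$, $\ell=|\hat u|$ and $z=(uba)^\infty$. The sequence $q\mapsto\log f_{q\ell}(z)+C$ is subadditive, so its $q$-th term is at least $q\ell\F_*(\mu_z)$. By (\ref{twosided}),
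\[
f_{q\ell}(z)\ge\Big(e^{-\theta}\sup_{[u]}f_n\Big)^q\quad\text{for all }q\in\N .
\]
This is the closing hypothesis (ii) of \cite[Lemma 4.1]{Y1}, with a constant in place of a subexponential sequence. It implies condition (ii) of \cite[Theorem 4.2]{Y1}, which settles the point left open in \cite[Section 1]{Y1}.
\end{rem}

Periodic points also determine a quasi-multiplicative sequence which is not asymptotically additive. For almost additive sequences, compare \cite{HS}.

\begin{coro}\label{rigid}
Let $\F=\{\log f_n\}$ and $\F'=\{\log f'_n\}$ satisfy \ref{C1} and \ref{C2} on $X$ with bounded variation. Then $\F_*$ and $\F'_*$ agree on the periodic measures if and only if $\sup_n\|\log f_n-\log f_n'\|_\infty<\infty$.
\end{coro}
\begin{proof}
Suppose that they agree, and let $F,F'$ be the word functions. For nonempty $u\in B(X)$, form $\hat u$ with respect to $\F$ and let $z=\hat u^\infty$. By (\ref{twosided}),
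\[
\log F(u)-\theta\le|\hat u|\,\F_*(\mu_z)=|\hat u|\,\F'_*(\mu_z)\le\log F'(\hat u)\le\log F'(u)+K,
\]
where $K$ does not depend on $u$. Now exchange $\F$ and $\F'$ and use bounded variation. The converse is clear.
\end{proof}

\section{Relation between compensation functions, periodic points and asymptotic additivity}\label{relation}
Let $\pi:X\to Y$ be a factor map between subshifts and $f\in C(X)$. The \emph{relative pressure} of $f$ at $y\in Y$ is
\[
P(\sigma_X,\pi,f)(y)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log\sup_E\sum_{x\in E}e^{S_nf(x)},
\]
where $E$ runs over the $(n,\varepsilon)$-separated subsets of $\pi^{-1}\{y\}$. A function $\psi\in C(X)$ is a \emph{compensation function} \cite{BT,Wa} if, for every $\chi\in C(Y)$, the topological pressure of $\psi+\chi\circ\pi$ equals that of $\chi$. It is \emph{saturated} if it has the form $-h\circ\pi$ with $h\in C(Y)$. For $u\in B_n(Y)$ and $y\in[u]$, put
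\[
g_n(y)=g(u)=\sum_{\xi\in B_n(X),\ \pi\xi=u}\ \sup_{[\xi]}e^{S_nf}.
\]
The sequence $\G=\{\log g_n\}_{n=1}^\infty$ is subadditive, $V_n(\G)=0$, and $g$ is its word function. The following known facts hold for arbitrary subshifts. They are collected in \cite[Section 6]{Y1}.

\begin{thm}\label{known}
Let $\pi:X\to Y$ be a factor map between subshifts, $f\in C(X)$ and $h\in C(Y)$.
\begin{enumerate}[label=(\alph*)]
\item\label{ka} {\rm\cite{PS,Fe}} For each $m\in M(Y)$ we have $P(\sigma_X,\pi,f)=\lim_n\frac1n\log g_n$ $m$-almost everywhere. Hence $\int P(\sigma_X,\pi,f)\,dm=\G_*(m)$.
\item\label{kb} {\rm\cite{LW}} For each $m\in M(Y)$, $\int P(\sigma_X,\pi,f)\,dm$ is the supremum of $h_\mu(\sigma_X)-h_m(\sigma_Y)+\int f\,d\mu$ over all $\mu\in M(X)$ with $\pi\mu=m$.
\item\label{kc} {\rm\cite{Wa}} $f-h\circ\pi$ is a compensation function if and only if $\int P(\sigma_X,\pi,f)\,dm=\int h\,dm$ for all $m\in M(Y)$.
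\end{enumerate}
\end{thm}

In particular,
\begin{equation}\label{perP}
P(\sigma_X,\pi,f-h\circ\pi)(y)=\G_*(\mu_y)-\int h\,d\mu_y\quad\text{for }y\in\Per(Y).
\end{equation}
The five statements of \cite[Theorem 6.2]{Y1} are the following.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $P(\sigma_X,\pi,f-h\circ\pi)$ vanishes on $\Per(Y)$.
\item\label{R2} $f-h\circ\pi$ is a compensation function.
\item\label{R3} $\frac1n(\log g_n-S_nh)\to0$ at every point of $Y$.
\item\label{R4} $\|\log g_n-S_nh\|_\infty=o(n)$.
\item\label{R5} $\int P(\sigma_X,\pi,f)\,dm=\int h\,dm$ for every $m\in M(Y)$.
\end{enumerate}
By Theorem \ref{known}, for every factor map we have
\begin{equation}\label{always}
\text{\ref{R4}}\Longrightarrow\text{\ref{R3}}\Longrightarrow\text{\ref{R5}}\Longleftrightarrow\text{\ref{R2}}\Longrightarrow\text{\ref{R1}}.
\end{equation}

\begin{lemma}\label{Gclosable}
If $X$ has the weak specification property, then $\G$ is closable with error $K+V_n(f)$ for some constant $K$.
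\end{lemma}
\begin{proof}
Apply Theorem \ref{closing} to the indicator function of $B(X)$, with $D=1$ and $W$ the set of words of length at most $p$ (this is the case covered by \cite{Be,Ju}). We obtain words $\hat\xi=c\,l(\xi)\,\xi\,r(\xi)$, $\xi\in B(X)$, all of whose concatenations lie in $B(X)$. Let $k=|c|+2p$.

Given a nonempty $u\in B(Y)$, divide its preimages $\xi\in B(X)$ into classes according to the value of $(l(\xi),r(\xi))\in W^2$. Some class $E(u)$, with value $(l,r)$ say, contributes at least $g(u)/|W|^2$ to the sum defining $g(u)$. Put $\hat u=\pi(cl)\,u\,\pi(r)$. As $(\xi_1,\dots,\xi_j)$ runs over $E(u_1)\times\dots\times E(u_j)$, the words $\hat\xi_1\cdots\hat\xi_j$ are distinct preimages of $\hat u_1\cdots\hat u_j$ in $B(X)$. On the cylinder of such a word, the Birkhoff sum of $f$ over its length is at least
\[
\sum_{i=1}^j\Big(\sup_{[\xi_i]}S_{|u_i|}f-V_{|u_i|}(f)-k\|f\|_\infty\Big).
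\]
Exponentiating and summing, we obtain the inequality of Definition \ref{closable} with $\theta_n=V_n(f)+k\|f\|_\infty+2\log|W|$.
\end{proof}

We can now prove the main result on relative pressure functions.

\begin{thm}\label{main}
Let $X$ be a subshift with the weak specification property, $\pi:X\to Y$ a factor map and $f\in C(X)$. For $h\in C(Y)$, the statements \ref{R1}--\ref{R5} are equivalent to each other and to
\begin{enumerate}[label=(R\arabic*),start=6]
\item\label{R6} There is $K$ such that $\|\log g_n-S_nh\|_\infty\le K+V_n(f)+V_n(h)$ for all $n$.
\end{enumerate}
Moreover, for every $h\in C(Y)$,
\[
\lim_{n\to\infty}\frac1n\|\log g_n-S_nh\|_\infty=\sup_{y\in\Per(Y)}\big|P(\sigma_X,\pi,f-h\circ\pi)(y)\big| .
\]
A function $h$ satisfying \ref{R1}--\ref{R6} exists if and only if the map $\mu_y\mapsto P(\sigma_X,\pi,f)(y)$ is uniformly continuous on the periodic measures of $Y$.
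\end{thm}
\begin{rem}
Since $g_n$ is constant on cylinders of length $n$, we always have $\|\log g_n-S_nh\|_\infty\ge V_n(h)/2$. Thus, for $f$ in the Bowen class, \ref{R6} is optimal up to a factor $2$ and an additive constant. Example \ref{notgibbs} shows that it may be impossible to choose $h$ with $V_n(h)$ bounded.
\end{rem}
\begin{proof}
By Lemma \ref{Gclosable}, Proposition \ref{conseq} applies to $\G$. In view of (\ref{perP}), part \ref{ca} gives the limit formula and shows that \ref{R1} implies \ref{R6}. Clearly \ref{R6} implies \ref{R4}, and (\ref{always}) completes the cycle. The last assertion is part \ref{cc}; note that $|\G_*|$ is bounded by $\|f\|_\infty+\log|A|$, where $A$ is the alphabet of $X$.
\end{proof}

Call $X$ \emph{approximable} if for each ergodic $\mu\in M(X)$ there are subshifts $X_i\subseteq X$ with the weak specification property and measures $\mu_i\in M(X_i)$ such that $\mu_i\to\mu$ and $h_{\mu_i}(\sigma_X)\to h_\mu(\sigma_X)$. Every sofic shift is approximable, since each ergodic measure is carried by an irreducible sofic subshift. So are all $\beta$-shifts and $S$-gap shifts, by the horseshoe theorem of \cite{CTY}, which provides such $X_i$ that are irreducible and sofic.

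\begin{coro}\label{approx}
If $X$ is approximable, then \ref{R1}, \ref{R2} and \ref{R5} are equivalent. If in addition $Y$ satisfies {\rm(Q)}, then \ref{R1}--\ref{R5} are equivalent.
\end{coro}
\begin{proof}
Assume \ref{R1}. Replacing $f$ by $f-h\circ\pi$, we may suppose that $h=0$, and we must show that $\G_*=0$. Let $\mu\in M(X)$ be ergodic and take $X_i,\mu_i$ as above. The sequence $\G^i$ defined by $\pi:X_i\to\pi X_i$ and $f|_{X_i}$ is bounded above by $\G$, so $\G^i_*\le0$ on periodic measures. By Lemma \ref{Gclosable} and Proposition \ref{conseq}\ref{cb}, $\pi\mu_i$ is a limit of periodic measures and $\G^i_*(\pi\mu_i)\le0$. The first fact and the upper semicontinuity of $\G_*$ give $\G_*(\pi\mu)\ge0$. The second fact and Theorem \ref{known}\ref{kb} give $h_{\mu_i}(\sigma_X)+\int f\,d\mu_i\le h_{\pi\mu_i}(\sigma_Y)$. As entropy is upper semicontinuous on $M(Y)$, we get
\[
h_\mu(\sigma_X)+\int f\,d\mu\le h_{\pi\mu}(\sigma_Y).
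\]
By ergodic decomposition, both inequalities for $\mu$ extend to all $\mu\in M(X)$. Since $\pi M(X)=M(Y)$, Theorem \ref{known}\ref{kb} yields $\G_*=0$. The remaining implications follow from (\ref{always}) and Theorem \ref{Qthm}.
\end{proof}

\section{Applications}\label{apli}
\subsection{Saturated compensation functions and the optimality of the hypotheses}
When $f=0$ we write $\Phi$, $\phi_n$, $\phi$ for $\G$, $g_n$, $g$. Thus $\phi(u)$ is the number of preimages of $u$ in $B(X)$.

The counterexamples of this subsection all come from one construction. Let $Y$ be a subshift and $\W$ a set of nonempty words. A position of a word or of a sequence is \emph{covered} if it lies in an occurrence, within that word or sequence, of a member of $\W$. Define the subshift
\[
X_\W=\{(y,t)\in Y\times\{0,1\}^{\N}: t_i=0\text{ whenever position $i$ of $y$ is covered}\}
\]
and the factor map $\pi(y,t)=y$. Let $c(v)$ be the number of covered positions of a word $v$, and $c_n(y)$ the number of covered positions $i\le n$ of a point $y$. Then
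\begin{equation}\label{count}
2^{\,n-c_n(y)}\le\phi_n(y)\le2^{\,n-c(y_1\dots y_n)}.
\end{equation}

We first determine what remains of Theorem \ref{main} when $X$ is arbitrary.

\begin{thm}\label{base}
Let $Y$ be a subshift.
\begin{enumerate}[label=(\alph*)]
\item\label{ba} The statements \ref{R2}--\ref{R5} are equivalent for all subshifts $X$, all factor maps $\pi:X\to Y$ and all $f,h$ if and only if $Y$ satisfies {\rm(Q)}. If {\rm(Q)} fails, there is a factor map onto $Y$ which has a saturated compensation function although $\Phi$ is not asymptotically additive.
\item\label{bb} The statements \ref{R1} and \ref{R2} are equivalent for all $X,\pi,f,h$ if and only if every ergodic measure on $Y$ is periodic.
\end{enumerate}
\end{thm}
\begin{rem}
The use of words with summable weights in \ref{ba} follows \cite{Le}.
\end{rem}
\begin{proof}
\ref{ba} Sufficiency follows from Theorem \ref{Qthm} and (\ref{always}). Suppose that (Q) fails. There are words $u_j\in B(Y)$ with $|u_j|\to\infty$ and $\sum_j\kappa(u_j)\le1/4$. Indeed, if $\kappa(u)=0$ for some $u$, we take extensions of $u$; otherwise $\kappa(u_j)\to0$ forces $|u_j|\to\infty$. Let $\W=\{u_1,u_2,\dots\}$ and $X=X_\W$, and let $m\in M(Y)$.

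For $u\in B_\ell(Y)$ put $E=\bigcup_{0\le i<\ell}\sigma^{-i}[u]$. If $\sigma^{2\ell i}y\in E$, then $u$ occurs in $y_{2\ell i+1}\dots y_{2\ell(i+1)}$. Hence $\sum_{i=0}^{q-1}1_E(\sigma^{2\ell i}y)\le N_u(y_1\dots y_{2\ell q})$. Integrating and letting $q\to\infty$, we get $m(E)\le2\kappa(u)$. By invariance, any given position lies in an occurrence of $u_j$ with probability at most $2\kappa(u_j)$. So (\ref{count}) gives
\begin{equation}\label{half}
\Phi_*(m)\ge\tfrac12\log2\quad\text{for all }m\in M(Y).
\end{equation}

Let $\ell_J=\max_{j\le J}|u_j|$, and let $U_J$ be the clopen set of points in which position $\ell_J$ lies in an occurrence of one of $u_1,\dots,u_J$. For $i\ge\ell_J$, position $i$ of $y$ lies in such an occurrence if and only if $\sigma^{i-\ell_J}y\in U_J$. If also $i\le n-\ell_J$, the occurrence is contained in $y_1\dots y_n$. Therefore
\[
(n-2\ell_J)\,m(U_J)\le\int c(y_1\dots y_n)\,dm\le\int c_n\,dm\le\ell_J+n\,m(U_J)+2n\sum_{j>J}\kappa(u_j).
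\]
By (\ref{count}), $\Phi_*$ is the uniform limit of the continuous functions $m\mapsto(1-m(U_J))\log2$. Proposition \ref{cont} and Theorem \ref{known}\ref{kc} give a saturated compensation function.

Suppose that $\|\log\phi_n-S_nh\|_\infty=o(n)$ for some $h\in C(Y)$. Then (\ref{half}) and Theorem \ref{semi}, applied to $\{-S_nh\}$, give $\lim_n\frac1n\min_Y\log\phi_n\ge\frac12\log2$. This is impossible, because $\phi(u_j)=1$ for all $j$.

\ref{bb} If all ergodic measures are periodic, \ref{R1} implies \ref{R5} by (\ref{perP}) and ergodic decomposition. Let now $m$ be ergodic and not periodic, so that $m(\Per(Y))=0$. For each $j$ choose $L_j$ such that $y_1\dots y_{L_j}$ has period $j$ with probability at most $2^{-j-2}$. Let $\W$ consist of the words of period $j$ and length $2L_j$, $j\in\N$. A position in an occurrence of such a word is the first or the last position of a block of length $L_j$ and period $j$. So each position is covered with probability at most $1/2$, and $\Phi_*(m)\ge\frac12\log2$ for $X_\W$. But if $\sigma^jy=y$, then $\phi_n(y)=1$ for $n\ge2L_j$. Thus for $f=0$ and $h=0$, \ref{R1} holds and \ref{R5} fails.
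\end{proof}

The next theorem shows that bounded gaps in Theorem \ref{main}, and a constant $D$ in Theorem \ref{qm}, are the exact thresholds.

\begin{thm}\label{sharp}
Let $\tau:\N\to[0,\infty)$ be nondecreasing and unbounded, and let $Y=\{0,1,2,3\}^{\N}$. There are a subshift $X$ and a factor map $\pi:X\to Y$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{sa} For all nonempty $\xi,\zeta\in B(X)$ there is a word $w$ with $\xi w\zeta\in B(X)$ and $|w|\le1+\tau(\min\{|\xi|,|\zeta|\})$.
\item\label{sb} For all nonempty $u,v\in B(Y)$ there is a symbol $a$ such that
\[
\phi(uav)\ge2^{-\tau(\min\{|u|,|v|\})}\phi(u)\phi(v).
\]
\item\label{sc} $P(\sigma_X,\pi,0)$ vanishes on $\Per(Y)$, so \ref{R1} holds for $f=0$ and $h=0$.
\item\label{sd} For $f=0$, no $h\in C(Y)$ satisfies any of \ref{R2}--\ref{R5}.
\end{enumerate}
\end{thm}
\begin{rem}
Fix numbers $D_{n,m}$ as in (D2). Then \ref{q1} implies \ref{q4} in Theorem \ref{qm} for all sequences with bounded variation satisfying \ref{C1} and (D2) with these numbers if and only if $\inf D_{n,m}>0$. One direction is Theorem \ref{qm}. For the other, take $\tau(n)=-\log_2D_{n,n}$ above.
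\end{rem}
\begin{proof}
Let $L_0=0$ and $R_1=2$. Given $R_j$, put
\[
N_j=2^{j+1}R_j,\qquad T_j=j(N_j+1),\qquad L_j=R_j+T_j,
\]
and choose an even $R_{j+1}>R_j$ with $\tau(R_{j+1}/2)\ge4L_j$. These sequences are increasing, $R_j\ge2j$ and $L_j\ge3j$.

An \emph{$i$-run} is a word of length $T_i$ and period $i$ which contains a nonzero symbol. A position $e$ of a word or sequence $\omega$ is an \emph{$i$-break} if $\omega_{e+1}\dots\omega_{e+T_i}$ is defined and is an $i$-run, and $\omega_e\ne\omega_{e+i}$. A word is \emph{clean} if, for every $i$, none of its first $R_i$ positions is an $i$-break. Let $\W_j$ be the set of words $\omega$ of period $j$ such that $L_j\le|\omega|\le2L_j$, the first and last symbols of $\omega$ are nonzero, and both $\omega$ and its reversal are clean. Let $\W$ consist of the one-letter word $0$ and all the words of $\bigcup_j\W_j$, and let $X=X_\W$.

A position of a word $v$ is covered in $v0^\infty$ only if it is covered in $v$. Hence $(v,t)\in B(X)$ if and only if $t$ vanishes at the covered positions of $v$, and $\phi(v)=2^{|v|-c(v)}$.

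\emph{Proof of \ref{sc}.} We have $\phi_n(0^\infty)=1$. Let $y\ne0^\infty$ satisfy $\sigma^jy=y$. Extend it to a two-sided periodic sequence $z$, and let $d>0$ be the density of nonzero symbols in $z$. If $e$ is an $i$-break of $z$, then the positions $e+1,\dots,e+iN_i$ are not $i$-breaks, and they carry at least $N_i$ nonzero symbols. So the $i$-breaks have density at most $d/N_i$. The set of $x\in\Z$ such that $[x,x+R_i)$ contains an $i$-break thus has density at most $dR_i/N_i=2^{-i-1}d$. All these sets are $j$-periodic, so their union has density at most $d/2$. Hence there is $x$ such that $z_x\ne0$ and every block of $z$ starting at $x$ is clean. In the same way there is $x'$ such that $z_{x'}\ne0$ and every block ending at $x'$ has a clean reversal. After translating $x'$ by a multiple of $j$, we have $z_x\dots z_{x'}\in\W_j$. The translates of this occurrence by multiples of $j$ cover $\Z$. It follows that $1\le\phi_n(y)\le2^{4L_j}$ for all $n$, which proves \ref{sc}.

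\emph{Proof of \ref{sd}.} Every word of $\W_j$ contains a cube, while the Thue--Morse sequence on the symbols $1,2$ is cube-free. So $\phi_n=2^n$ on its orbit closure, and $\Phi_*(m)=\log2$ for an invariant measure $m$ carried by that set. The periodic measures are dense in $M(Y)$ and $\Phi_*$ vanishes on them. Hence $\Phi_*$ is not continuous and no $h$ satisfies \ref{R5}. Now use (\ref{always}).

For \ref{sa} and \ref{sb} we need the following claim.

\emph{Claim. If $J\ge1$ and $\min\{|u|,|v|\}<R_{J+1}$, there is a symbol $a$ such that no occurrence in $uav$ of a word of $\bigcup_{j\ge J}\W_j$ contains the position of $a$.}

Each $\W_j$ is closed under reversal, so we may assume that $|u|<R_{J+1}$. Let $i>J$ be the least index such that $v$ begins with an $i$-run, if there is one. Choose $a$ different from $v_i$ and from the two symbols at distance $J$ from its position, as far as these exist. This excludes at most three of the four symbols. Suppose that an occurrence of $\omega\in\W_j$ contains the position of $a$. If $j=J$, then it also contains a position at distance $J$ from $a$, since $|\omega|\ge3J$. This contradicts the periodicity of $\omega$. If $j>J$, then $a$ is in one of the first $R_{J+1}\le R_j$ positions of $\omega$. So $\omega$ contains the first $T_j$ symbols of $v$, and these form a $j$-run. Hence $i$ exists and $i\le j$. As $T_i\le T_j$ and $a\ne v_i$, the position of $a$ is an $i$-break of $\omega$, and it is among the first $R_{J+1}\le R_i$ positions. Then $\omega$ is not clean, a contradiction. The claim is proved.

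Let now $u,v$ be nonempty, let $n=\min\{|u|,|v|\}$, and define $J\ge1$ by $R_J\le2n<R_{J+1}$. Then $J\le n$ and $4L_{J-1}\le\tau(n)$.

\emph{Proof of \ref{sb}.} Take $a$ from the claim. A position which is not covered in $u$ or in $v$, but becomes covered in $uav$, lies in an occurrence through $a$ of a word of $\W_j$ with $j<J$. There are at most $4L_{J-1}\le\tau(n)$ such positions. This gives \ref{sb}.

\emph{Proof of \ref{sa}.} Let $u=\pi\xi$, $v=\pi\zeta$ and $k=J-1$. Since $n+k<R_{J+1}$, the claim applies to $u0^k$ and $0^kv$ and gives a symbol $a$. Consider an occurrence of $\omega\in\W_j$ in $u0^ka0^kv$. Suppose that it contains the position of $a$. Then $j\le k$. Since $|\omega|>1$ and both ends of $\omega$ are nonzero, $\omega$ contains one of the two blocks $0^k$. Having period $j\le k$, it consists of zeros, which is absurd. So the occurrence avoids $a$ and, as its ends are nonzero, it lies in $u$ or in $v$. Thus no new position of $u$ or $v$ is covered, and $\xi w\zeta\in B(X)$ for $w=(0^ka0^k,0^{2k+1})$. Finally, $|w|=2J-1\le1+4L_{J-1}\le1+\tau(n)$.
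\end{proof}

\subsection{Factors of invariant Gibbs and weak Gibbs measures}
A measure $\mu\in M(X)$ is \emph{weak Gibbs} for $f\in C(X)$ if, for some constant $P$,
\[
\varepsilon_n:=\sup_{x\in X}\big|\log\mu[x_1\dots x_n]-S_nf(x)+nP\big|=o(n).
\]
It is \emph{Gibbs} for $f$ if $\varepsilon_n$ is bounded. The next result extends \cite[Theorems 7.1 and 7.2]{Y1}.

\begin{coro}\label{gibbs}
Let $X$ have the weak specification property, let $\pi:X\to Y$ be a factor map, and let $\mu\in M(X)$ be weak Gibbs for $f\in C(X)$.
\begin{enumerate}[label=(\alph*)]
\item\label{ga} $\pi\mu$ is weak Gibbs for $h\in C(Y)$ if and only if $P(\sigma_X,\pi,f-h\circ\pi)$ is constant on $\Per(Y)$.
\item $\pi\mu$ is weak Gibbs for some continuous function if and only if $\mu_y\mapsto P(\sigma_X,\pi,f)(y)$ is uniformly continuous on the periodic measures of $Y$.
\item If $\mu$ is Gibbs for $f$ and $h$ is in the Bowen class, the condition in \ref{ga} holds if and only if $\pi\mu$ is Gibbs for $h$.
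\end{enumerate}
\end{coro}
\begin{proof}
Summing over preimages gives $|\log\pi\mu[u]-\log g(u)+nP|\le\varepsilon_n$ for $u\in B_n(Y)$. So $\pi\mu$ is weak Gibbs for $h$ if and only if \ref{R4} holds for $h+\alpha$, for some constant $\alpha$. The first two statements now follow from Theorem \ref{main}. If $\mu$ is Gibbs, then $V_n(f)\le2\varepsilon_n$ is bounded, and the third statement follows from \ref{R6}.
\end{proof}

If $\mu$ is Gibbs for $f$ and $\pi\mu$ is Gibbs for a continuous function, then $\G$ is almost additive (see \cite[Corollary 6.1]{Y1}). The converse was proved in \cite{Y2} for a family of factor maps from three symbols to two, apart from a case with an antidiagonal transition block which was left open. We show that the converse can fail in that case. Quasi-Bernoulli measures which are not Gibbs for any H\"older function were found earlier in \cite{BKM}; see also \cite{HS}.

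\begin{ex}\label{notgibbs}
\textbf{An almost additive sequence with bounded variation at unbounded distance from all continuous Birkhoff sums.}
Let $X\subset\{1,2,3\}^{\N}$ be the mixing shift of finite type in which $22$ and $33$ are forbidden. Let $Y=\{0,1\}^{\N}$, $\pi(1)=1$ and $\pi(2)=\pi(3)=0$. Let $f=\log2$ on $[23]$, $f=-\log2$ on $[32]$, and $f=0$ elsewhere. A block $0^k$ has two preimages. Giving each of them the product of $e^f$ over its $k-1$ transitions, we find the total weight $q(k)=2$ for odd $k$ and $q(k)=5/2$ for even $k$. Let $Q(u)$ be the product of $q(k)$ over the maximal blocks $0^k$ of $u$. Then $\frac12Q(u)\le g(u)\le2Q(u)$. The ratio $Q(uv)/(Q(u)Q(v))$ takes finitely many values, so $\G$ is almost additive. In particular, some $h$ satisfies \ref{R1}--\ref{R6}. We claim that nevertheless
\begin{equation}\label{unbounded}
\sup_n\|\log g_n-S_nh\|_\infty=\infty\quad\text{for every }h\in C(Y).
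\end{equation}

Suppose that the supremum is finite for some $h$. Put $H(u)=S_{|u|}h(u0^\infty)$. Then $H-\log Q$ is bounded, and taking $u=0^n$ shows that $h(0^\infty)=0$. Let $\omega_k$ be the largest oscillation of $h$ on a cylinder of length $k$, so that $\omega_k\to0$. For all words $a,b$,
\begin{equation}\label{insert}
|H(a0^{k+1}b)-H(a0^kb)|\le(|a|+1)\,\omega_k .
\end{equation}
Indeed, the last $k+|b|$ terms of the two sums coincide, the first $|a|$ terms differ by at most $\omega_k$ each, and the remaining term is within $\omega_k$ of $h(0^\infty)$. Choose odd numbers $k_1,k_2,\dots$ successively so that $\big(2+\sum_{j<i}(k_j+2)\big)\omega_{k_i}\le2^{-i}$, and let
\[
u_r=10^{k_1}10^{k_2}\cdots10^{k_r}1,\qquad u_r'=10^{k_1+1}10^{k_2+1}\cdots10^{k_r+1}1 .
\]
Lengthening the blocks one at a time and using (\ref{insert}), we get $|H(u'_r)-H(u_r)|\le1$. But $\log Q(u_r')-\log Q(u_r)=r\log(5/4)$ is unbounded. This contradiction proves (\ref{unbounded}).

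By \ref{R6}, no function $h$ satisfying \ref{R1} is in the Bowen class. Let $\mu$ be the Gibbs measure of $f$, which is a Markov measure. As in the proof of Corollary \ref{gibbs}, $\pi\mu[u]$ is comparable to $e^{-|u|P}g(u)$. Hence $\pi\mu$ is quasi-Bernoulli, that is, $\pi\mu[uv]/(\pi\mu[u]\,\pi\mu[v])$ is bounded away from $0$ and $\infty$. By (\ref{unbounded}), it is not Gibbs for any continuous function on $Y$. The argument uses that $h$ depends only on future coordinates, and we make no claim about two-sided shifts.
\end{ex}

\end{document}
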